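\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Diag}{Diag}

\title{Path Finding by Averaging:\\ A Short Proof that $\Ot(\sqrt{\rank})$ Linear System Solves Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Sidford that a linear program with constraint matrix $A$ and bit complexity $L$ can be solved in $\Ot(\sqrt{\rank(A)}\,L)$ iterations, each costing $\Ot(1)$ linear system solves and nearly linear further work.

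Earlier proofs keep every barrier weight close to a moving target. Ours has no such invariant. Each squared weight is a moving average of a power of a rescaled leverage score, and one differential inequality bounds the length of the resulting path. The inequality tolerates small multiplicative errors, so it also accounts for discretization, inexact centering and random estimation.
\end{abstract}

\section{Introduction}

Let $A$ be an integer $m\times n$ matrix, let $b$ and $c$ be integer vectors, and consider the linear program
\begin{equation}\label{eq:lp}
\min_{x\in\R^n\,:\,Ax\ge b} c^Tx .
\end{equation}
Lee and Sidford \cite{LS13} proved that it can be solved in $\Ot(\sqrt{\rank(A)}\,L)$ iterations, each of which solves $\Ot(1)$ systems in matrices $A^TDA$, with $D$ positive diagonal, and does $\Ot(\nnz(A))$ other work.\footnote{We adopt the conventions of \cite{LS13}. The matrix $A$ has no zero rows and has full column rank, so $n=\rank(A)$; see also Appendix~\ref{app:solver}. The bit complexity is $L=\log_2m+\log_2(1+d_{\max})+\log_2(1+\max\{\|b\|_\infty,\|c\|_\infty\})$, where $d_{\max}$ is the largest absolute value of a subdeterminant of $A$. Running times count operations on real numbers, and $\Ot$ hides factors polylogarithmic in $m$.}

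This paper reproves their theorem (Theorem~\ref{thm:main} below) with a different algorithm and a much shorter analysis. The proof covers approximate randomized solvers, initialization, exact termination, and infeasible or unbounded programs. Beyond textbook facts it relies only on the Johnson--Lindenstrauss lemma. The new part of the argument consists of Lemma~\ref{lem:monotone} and Theorems~\ref{thm:energy} and~\ref{thm:follow}.

\subsection{Previous Work}

Renegar \cite{Ren88} showed that $O(\sqrt m\,L)$ Newton steps on the logarithmic barrier solve \eqref{eq:lp}. Vaidya and Atkinson \cite{VA93} brought the count down to $O((mn)^{1/4}L)$ by weighting the constraints with leverage scores. The universal barrier of Nesterov and Nemirovskii \cite{NN94} gives $O(\sqrt n\,L)$ iterations, but evaluating it requires volume computations.

Lee and Sidford \cite{LS13} define target weights by an auxiliary convex program. They bound the Jacobian of its solution in a weighted $\ell_2$ norm and in $\ell_\infty$, and they compute the solution approximately by an inner iteration. They then track it through a ``chasing game'', which uses a soft-max potential and optimization over the intersection of a ball and a box. The journal version \cite{LS19} recasts the targets as Lewis weights.

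The simplest earlier proof that we know is the primal-dual one of van den Brand, Lee, Sidford and Song \cite{BLSS20}, streamlined in \cite{BLN20}. It dispenses with the inner iteration by using regularized leverage scores as targets. It retains the coordinatewise tracking invariant, the soft-max potential, the derivative bounds in two norms, and steepest descent in a mixed $\ell_2$--$\ell_\infty$ norm. Recently Song and Zhang \cite{SZ26} proved self-concordance of a matrix version of the Lewis weight barrier without differentiating the weights. That yields the iteration count, but their implementation is aimed at dense semidefinite programs and its cost is not stated in terms of black-box solves.

\begin{center}
\begin{tabular}{|c|l|c|l|}
\hline
Year & Reference & Iterations & Work in an iteration\\
\hline\hline
1988 & \cite{Ren88} & $O(\sqrt m\,L)$ & one solve\\ \hline
1993 & \cite{VA93} & $O((mn)^{1/4}L)$ & exact leverage scores\\ \hline
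1994 & \cite{NN94} & $O(\sqrt n\,L)$ & volume computation\\ \hline
2013 & \cite{LS13,LS19} & $\Ot(\sqrt n\,L)$ & $\Ot(1)$ solves, inner iteration, mixed-norm step\\ \hline
2020 & \cite{BLSS20,BLN20} & $\Ot(\sqrt n\,L)$ & $\Ot(1)$ solves, mixed-norm step\\ \hline
2026 & here & $\Ot(\sqrt n\,L)$ & $\Ot(1)$ solves, moving average\\ \hline
\end{tabular}
\end{center}

The papers \cite{BLSS20,BLN20} and Section 7.3 of \cite{LS13} also reduce the amortized cost of an iteration by data structures. We do not treat that question.

\subsection{Our Approach}

As in \cite{LS13}, we follow the minimizer of a linear cost plus a weighted barrier $-\sum_iw_i\log s_i$, where $s=Ax-b$. Let $H$ be the Hessian of the barrier and call $r_i=a_i^TH^{-1}a_i/s_i^2$ the \emph{sensitivity} of constraint $i$. Lee and Sidford identified what the weights must achieve: $\sum_iw_i=\Ot(n)$ and $\max_ir_i=O(1)$. The difficulty is that changing the weights moves the minimizer, which changes the sensitivities again.

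We let the cost grow like $e^t$ and, up to a small floor, let the weights obey
\[
\frac{d}{dt}\,w_i^2=2\,(r_i^q-w_i^2),\qquad q=\Theta(\log^2m).
\]
The analysis has three steps.
\begin{enumerate}
\item The feedback has a favorable sign. Apart from an error term, $\dot r/r$ is negatively correlated with $\dot w/w$. We prove this by completing two squares.
\item Hence the potential $\sum_ir_i^q/w_i$ pays for the squared speed $\sum_i\dot w_i^2/w_i$, which turns out to be $\Ot(n)$ on average over time. So the path has length $\Ot(\sqrt n)$ per unit of time.
\item Over a piece of the path of length $\eta$, every $r_i$ changes by a factor $1\pm O(\eta)$. We may therefore estimate $r$ once per piece, freeze the estimate, and solve the differential equation exactly.
\end{enumerate}
We never need to bound the relative change of an individual weight, and this is why no mixed norm appears. The analysis concerns the exact minimizer, so the weight update requires no second-order estimates either.

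Several ingredients are borrowed. The derivative in \eqref{eq:rdot} and the inequality \eqref{eq:E} are forms of the leverage score calculus of Vaidya \cite{Vai96}, also used in \cite{LS13}. Power sums of sensitivities appear in variational descriptions of Lewis weights \cite{CP15,SZ26}. For a fixed matrix, averaging was used in \cite{CCLY19} to obtain weights with small sensitivities. Measuring steps by the change in $\sqrt w$ comes from target following \cite{JRTV96}, and counting iterations by path length from \cite{NT02}. The form of the update resembles the RMSProp step size rule. To our knowledge, the use of this rule for barrier weights and its analysis are new.

\subsection{Geometric Interpretation of the Weights}

The ellipsoid $\{x+z:z^THz\le1\}$ reaches a fraction $\sqrt{r_i}$ of the way from $x$ to the $i$th hyperplane. Since $q$ is large, a constraint gains weight quickly when the ellipsoid crosses it and loses weight slowly when the ellipsoid is well clear of it. At a stationary point of the rule, the numbers $w_ir_i$ are the $\ell_{q+2}$ Lewis weights of the rows $a_i/s_i$. The proof does not use this fact, and it does not show that the weights stay near such a point.

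\subsection{Overview}

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and two standard lemmas. Section~\ref{sec:paths} differentiates along an arbitrary weighted path, and Section~\ref{sec:rule} analyzes the weight rule. Section~\ref{sec:alg} gives the algorithm and proves the main theorem. The appendices supply the routine reductions.

\section{Notation}\label{sec:notation}

\textbf{Vectors:} The rows of $A$ are $a_1^T,\dots,a_m^T$. Products, quotients, powers, absolute values and inequalities of vectors are coordinatewise. For $w\in\R^m_{>0}$ we put $\ip fg_w=\sum_iw_if_ig_i$ and $\|f\|_w^2=\ip ff_w$. The scalar $W=\sum_iw_i=\|\one\|_w^2$ is the total weight.

\medskip\noindent
\textbf{Matrices:} We write $\|z\|_H^2=z^THz$, and the subscript $\mathrm F$ marks the Frobenius norm and inner product. The relation $H'\approx_\theta H$ means $e^{-\theta}H\preceq H'\preceq e^\theta H$, and likewise for positive vectors.

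\medskip\noindent
\textbf{Algorithms:} A vector $z$ \emph{solves $Hz=y$ to accuracy $\nu$} if $\|z-H^{-1}y\|_H\le\nu\|H^{-1}y\|_H$. \emph{High probability} means $1-m^{-C}$ for any desired constant $C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Setup}

Until Section~\ref{sec:solve} we assume that $P=\{x:Ax\ge b\}$ is bounded and has an interior point. For interior $x$ and $w>0$ define
\[
s=s(x)=Ax-b,\qquad H=H(x,w)=\sum_i\frac{w_i}{s_i^2}a_ia_i^T,\qquad r_i=r_i(x,w)=\frac{a_i^TH^{-1}a_i}{s_i^2}.
\]
The vectors $\beta_i=H^{-1/2}a_i/s_i$ satisfy $\|\beta_i\|_2^2=r_i$ and $\sum_iw_i\beta_i\beta_i^T=I$. Therefore
\begin{equation}\label{eq:basic}
\sum_iw_ir_i=n,\qquad w_ir_i\le1,\qquad |a_i^Tz|/s_i\le\sqrt{r_i}\,\|z\|_H\quad\text{for all }z.
\end{equation}
The \emph{center} of $(w,c)$ is the minimizer of $c^Tx-\sum_iw_i\log s_i(x)$, a function whose Hessian is $H$. The center is unique and depends smoothly on $(w,c)$, by the implicit function theorem. At the center the gradient vanishes, so by Cauchy--Schwarz
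\begin{equation}\label{eq:center}
c=A^T(w/s)\qquad\text{and}\qquad\|c\|_{H^{-1}}\le\sqrt W .
\end{equation}

\subsection{Newton Steps and Sensitivity Estimates}

A \emph{Newton step} from $x'$ subtracts $H(x',w)^{-1}\bigl(c-A^T(w/s(x'))\bigr)$. Unless we call the step exact, the system is solved to accuracy $1/10$.

\begin{lemma}[Newton Steps]\label{lem:newton}
Suppose $r(x,w)\le3/2$, let $H=H(x,w)$, and let $d=\|x'-x\|_H\le1/100$. Then
\[
s(x')\approx_{1.25d}s(x),\qquad H(x',w)\approx_{2.5d}H,\qquad r(x',w)\approx_{5d}r(x,w).
\]
If $x$ is the center, a Newton step from $x'$ ends within $H$-distance $d/2$ of $x$, and an exact one ends within $6d^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic} each slack changes by a relative amount at most $\sqrt{3/2}\,d$, which gives the three comparisons. If $x$ is the center, the gradient at $x'$ is $\hat H(x'-x)$, where $\hat H\approx_{2.5d}H$ is the mean Hessian on the segment. With $H'=H(x',w)$, an exact step leaves the error $H'^{-1}(H'-\hat H)(x'-x)$, whose $H$-norm is at most $(e^{5d}-1)d\le6d^2$. An inexact solve adds at most $\frac1{10}e^{2.5d}(d+6d^2)\le d/5$.
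\end{proof}

The next lemma is the method of Spielman and Srivastava \cite{SS11}. It uses the following form of the Johnson--Lindenstrauss lemma \cite{Ach03}. Fix $v\in\R^m$ and $0<\theta<1$, and draw $O(\theta^{-2}\log m)$ independent uniform vectors $\xi\in\{\pm1\}^m$. With high probability, the root mean square of the numbers $\xi^Tv$ lies in $(1\pm\theta/10)\|v\|_2$.

\begin{lemma}[Estimating Sensitivities]\label{lem:estimate}
Given interior $x$, weights $w$ and $0<\theta<1$, we can compute $\hat r\approx_\theta r(x,w)$ with high probability by solving $O(\theta^{-2}\log m)$ systems in $H$ to accuracy $\theta/(10\sqrt m)$, with $O(\nnz(A))$ other work per system.
\end{lemma}
\begin{proof}
Write $H=Z^TZ$ with $Z=\Diag(\sqrt w/s)A$. The vector $v_i=ZH^{-1}a_i/s_i$ has length $\sqrt{r_i}$, and $\xi^Tv_i=a_i^Tz/s_i$ for $z=H^{-1}Z^T\xi$. So one solve per $\xi$ gives these products for all $i$. Since $\|z\|_H\le\sqrt m$, the error in the solve changes each product by at most $\theta\sqrt{r_i}/10$, by \eqref{eq:basic}. The mean square $\hat r_i$ of the computed products thus lies in $(1\pm\theta/5)^2r_i$.
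\end{proof}

\section{Weighted Paths}\label{sec:paths}

Here we compute how the center and the sensitivities respond when the weights and the cost vary with time.

\subsection{Properties of Weighted Paths}

\begin{definition}[Slow Cost Path]
A smooth path $c(t)$ is \emph{slow} if, for every $t$ and every $w\ge1/m$, we have $\|\dot c(t)\|_{H^{-1}}\le2\sqrt W$ at the center of $(w,c(t))$.
\end{definition}

For example, $e^tc$ is slow by \eqref{eq:center}. Fix a slow $c(t)$ and continuous, piecewise $C^1$ weights $w(t)\ge1/m$. Let $x(t)$ be the center, evaluate $s,H,r$ there, and put $g=\dot w/w$ and $\delta=\dot s/s$. Differentiating \eqref{eq:center} gives $H\dot x=A^T(wg/s)-\dot c$, and hence
\begin{equation}\label{eq:xdot}
\|\delta\|_w^2=\|\dot x\|_H^2=\ip g\delta_w-\dot c^T\dot x,\qquad\text{where}\quad|\dot c^T\dot x|\le2\sqrt W\,\|\delta\|_w .
\end{equation}
For $z\in\R^m$ let $E(z)=\sum_iw_iz_i\beta_i\beta_i^T$. Differentiating the definitions of $H$ and $r$ gives
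\begin{equation}\label{eq:rdot}
H^{-1/2}\dot HH^{-1/2}=E(g-2\delta),\qquad \dot r_i=-2\delta_ir_i-\beta_i^TE(g-2\delta)\beta_i .
\end{equation}
If $r\le3/2$, then
\begin{equation}\label{eq:E}
\|E(z)\|_{\mathrm F}^2\le\tfrac32\|z\|_w^2 .
\end{equation}
Indeed, $E=E(z)$ satisfies $\sum_iw_i\|E\beta_i\|_2^2=\|E\|_{\mathrm F}^2$, so Cauchy--Schwarz gives
$\|E\|_{\mathrm F}^2=\sum_iw_iz_i\beta_i^TE\beta_i\le\sqrt{3/2}\,\|z\|_w\|E\|_{\mathrm F}$.

\begin{lemma}[Stability]\label{lem:stable}
Suppose $r\le3/2$ and let $V=\|g\|_w+2\sqrt W$. Then
\[
\|\dot x\|_H\le V,\qquad -4VH\preceq\dot H\preceq4VH,\qquad|\dot r/r|\le7V .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:xdot}. It gives $2|\delta_i|\le3V$ by \eqref{eq:basic} and $\|E(g-2\delta)\|_{\mathrm F}\le4V$ by \eqref{eq:E}. Now use \eqref{eq:rdot}.
\end{proof}

\subsection{The Sign of the Feedback}

The next lemma shows that $\dot r/r$ cannot have a large positive correlation with a vector close to $g$. The bound depends only on the discrepancy between the two vectors, and not on the size of $g$.

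\begin{lemma}[Near Monotonicity]\label{lem:monotone}
Suppose $r\le3/2$, and let $f\in\R^m$ and $\Delta$ satisfy
\[
\|f-g\|_w+2\sqrt W\le\Delta\qquad\text{and}\qquad\|f/r-g\|_w\le\Delta .
\]
Then $\ip f{\dot r/r}_w\le7\Delta^2$.
\end{lemma}
\begin{proof}
Put $X=\|\delta\|_w$, $Y=E(f/r)$ and $Y'=E(f/r-g+2\delta)$. By \eqref{eq:rdot},
\[
\ip f{\dot r/r}_w=-2\ip f\delta_w-\ip Y{Y-Y'}_{\mathrm F}.
\]
By \eqref{eq:xdot} we have $\ip f\delta_w\ge X^2-\Delta X$. Completing the square in $Y$ and using \eqref{eq:E},
\[
-\ip Y{Y-Y'}_{\mathrm F}\le\tfrac14\|Y'\|_{\mathrm F}^2\le\tfrac38(\Delta+2X)^2 .
\]
The total is at most $-\frac12X^2+\frac72\Delta X+\frac38\Delta^2$, whose maximum over $X$ is $\frac{13}2\Delta^2$.
\end{proof}

\section{A Weight Rule for $\Ot(\sqrt{\rank(A)}\,L)$ Convergence}\label{sec:rule}

In this section we state the rule, prove the inequality that bounds the length of the path, and find starting weights.

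\subsection{The Weight Rule}

Set
\[
k=\lceil C\log m\rceil,\qquad q=k^2,\qquad\epsilon=\frac1{16k},\qquad K=256q,\qquad B=34K^2n .
\]
We take the absolute constant $C\ge2$ large enough that
\begin{equation}\label{eq:param}
(1+\epsilon)^{q-1}\ge(5Bm)^2 .
\end{equation}
This is possible because the left side is at least $e^{k/32}$ and the right side is $O(k^8m^4)$.

\begin{definition}[Admissible Weights]
Given a slow cost path, the weights $w(t)$ are \emph{admissible} if $w(0)\ge1/m$ and
\begin{equation}\label{eq:rule}
\frac d{dt}\,w^2=2(u-w^2),\qquad\text{where}\quad u=\hat r^q+m^{-2}
\end{equation}
and $\hat r(t)$ is any piecewise continuous positive vector with $|\hat r^q-r^q|\le\epsilon r^q$.
\end{definition}

Since $u\ge m^{-2}$, admissible weights remain at least $1/m$. They satisfy $g=u/w^2-1$. We analyze them through the following functions of $(x,w)$:
\[
f=\frac{r^q}{w^2},\qquad F=\|f\|_w,\qquad\Phi=\sum_i\frac{r_i^q}{w_i}=\ip f\one_w,\qquad\Psi=\Phi+KW .
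\]
Because $r_i^q\le w_i\Phi\le\Psi^2$, condition \eqref{eq:param} shows that
\begin{equation}\label{eq:rsmall}
\Psi\le5B\quad\Longrightarrow\quad r\le1+\epsilon\le3/2 .
\end{equation}

\subsection{The Energy Inequality}

\begin{theorem}[Energy Inequality]\label{thm:energy}
Let $w(t)$ be admissible on $[0,T]$ with $\Psi(0)\le4B$. Then
\begin{equation}\label{eq:energy}
2\dot\Psi+\Psi+F^2\le B .
\end{equation}
Consequently $\Psi(t)\le B+3Be^{-t/2}$ and $\int_0^TF^2\,dt\le B(T+8)$.
\end{theorem}
\begin{proof}
It suffices to prove \eqref{eq:energy} at times when $\Psi\le5B$, since it then prevents $\Psi$ from rising above $4B$. The consequences follow by integration. So by \eqref{eq:rsmall} we may assume $r\le1+\epsilon$.

We claim that
\begin{equation}\label{eq:close}
|g-f|\le\epsilon f+1\qquad\text{and}\qquad|f/r-f|\le\epsilon f+1 .
\end{equation}
The first bound holds because $g-f=(\hat r^q-r^q)/w^2+\bigl((mw)^{-2}-1\bigr)$. For the second, if $r_i\ge1/(1+\epsilon)$ then $|1/r_i-1|\le\epsilon$. Otherwise $0\le f_i\le f_i/r_i\le m^2r_i^{q-1}\le1$ by \eqref{eq:param}.

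By \eqref{eq:close}, Lemma~\ref{lem:monotone} applies with $\Delta=2\epsilon F+3\sqrt W$, and $\ip fg_w\ge(1-\epsilon)F^2-\Phi$. Using $q\epsilon^2=1/256$ and $\epsilon\le1/32$, we get
\begin{align*}
\dot\Phi=q\ip f{\dot r/r}_w-\ip fg_w
&\le56q\epsilon^2F^2+126qW-(1-\epsilon)F^2+\Phi\\
&\le-\tfrac34F^2+\tfrac12KW+\Phi .
\end{align*}
Next, $\dot W=\sum_iu_i/w_i-W\le(1+\epsilon)\Phi+1-W$. Finally, \eqref{eq:close} and $\sum_iw_ir_i=n$ give
\[
\Phi=\ip r{f/r}_w\le(1+\epsilon)\|r\|_wF+n\le2\sqrt n\,F+n .
\]
Combining the three estimates,
\[
\dot\Psi+\tfrac12\Psi\le-\tfrac34F^2+2K\Phi+K\le-\tfrac34F^2+4K\sqrt n\,F+3Kn\le-\tfrac12F^2+17K^2n .\qedhere
\]
\end{proof}

\subsection{Computing Initial Weights}

The starting weights need only satisfy an upper bound on $\Psi$. Repeated doubling, in the spirit of Clarkson's reweighting \cite{Cla95}, achieves this.

\begin{lemma}[Initial Weights]\label{lem:init}
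Given interior $x$, with high probability $O(\log m)$ applications of Lemma~\ref{lem:estimate} with $\theta=\ln2$ yield $w\ge1/m$ with $\Psi(x,w)\le B$.
\end{lemma}
\begin{proof}
Start from $w=\one/m$. In each of $\lceil\log_22m\rceil$ rounds, estimate $r$ and double every $w_i$ with $\hat r_i>1/4$. These indices have $r_i>1/8$, so a round adds at most $8n$ to $W$, by \eqref{eq:basic}. An index that is skipped in some round has $r_i\le1/2$ from then on, because $H$ only grows. An index that is never skipped ends with $r_i\le1/w_i\le1/2$. Hence $\Psi\le m^22^{-q}+K(1+8n\lceil\log_22m\rceil)\le B$.
\end{proof}

\section{The Algorithm}\label{sec:alg}

We first turn the weight rule into a routine that follows any slow cost path. We then choose a cost path that solves \eqref{eq:lp}.

\subsection{Path Following}

Let $\eta=\epsilon/(100q)$. The routine stores the weights and an approximation $\bar x$ to the center.

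\begin{center}
\begin{tabular}{|l|}
\hline
$(\bar x,w)=\texttt{followPath}(\bar x,w,c(\cdot),T)$\\
\hline\hline
1. Set $t=0$. While $t<T$:\\
\quad 1a. Compute $\hat r\approx_\eta r(\bar x,w)$ by Lemma~\ref{lem:estimate}, and set $u=\hat r^q+m^{-2}$.\\
\quad 1b. Write $w_h=\bigl(e^{-2h}w^2+(1-e^{-2h})u\bigr)^{1/2}$ and $G(h)=\|u/w_h^{3/2}\|_2$.\\
\quad 1c. Set $h=\min\{\eta/\sqrt B,\,T-t\}$, and halve $h$ until $hG(h)\le\eta$.\\
\quad 1d. Set $w\leftarrow w_h$ and $t\leftarrow t+h$.\\
\quad 1e. Update $\bar x$ by three Newton steps for $(w,c(t))$.\\
\hline
2. Output $(\bar x,w)$.\\
\hline
\end{tabular}
\end{center}

The curve $h\mapsto w_h$ solves the differential equation in \eqref{eq:rule} with $u$ frozen. Joining these curves defines $w(t)$ for all $t$, and along them $G=\|u/w^2\|_w$. Call $(\bar x,w)$ \emph{good} at time $t$ if $w\ge1/m$ and the center $x$ of $(w,c(t))$ satisfies
\[
\Psi(x,w)\le4B\qquad\text{and}\qquad\|\bar x-x\|_{H(x,w)}\le\eta .
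\]

\begin{theorem}[Path Following]\label{thm:follow}
Let $c(\cdot)$ be slow, let $T\ge1$, and let the input be good at time $0$. If all estimates and solves meet their guarantees, then $w(t)$ is admissible, every iterate is good, and \texttt{followPath} stops after $O(\sqrt n\,T\log^5m)$ iterations. Each iteration solves $\Ot(1)$ systems to accuracy $m^{-O(1)}$ and does $\Ot(\nnz(A))$ other work.
\end{theorem}
\begin{proof}
\emph{Length of a step.} For $0<h'\le h\le1/4$ we have $(h'/h)w_h^2\le w_{h'}^2\le2w_h^2$, because $1-e^{-2h}$ is concave and increasing and $e^{2h}\le2$. Hence
\[
\tfrac12G(h)\le G(h')\le(h/h')^{3/4}G(h).
\]
The upper bound shows that every step has $\int_0^hG\le4hG(h)\le4\eta$. If $h$ was halved at least once, the lower bound applied to $2h$ gives $\int_0^hG\ge\frac12hG(2h)>\eta/4$.

\emph{Correctness.} Suppose that the weights have been admissible so far and that the current iterate is good. By \eqref{eq:rsmall} and Lemma~\ref{lem:newton}, the step begins with $\hat r\approx_{6\eta}r$, where $r$ is evaluated at the center.

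As long as $\hat r\approx_{50\eta}r$, we have $\hat r^q\approx_{\epsilon/2}r^q$, so the weights remain admissible. Theorem~\ref{thm:energy} then gives $\Psi\le4B$. Thus $r\le3/2$ and $V\le G+3\sqrt W\le G+\sqrt B$, and the integral of $V$ from the start of the step is at most $5\eta$. By Lemma~\ref{lem:stable}, each $\log r_i$ has moved by at most $35\eta$, so in fact $\hat r\approx_{41\eta}r$. By continuity, this holds to the end of the step.

Lemma~\ref{lem:stable} also shows that $H$ varies by a factor of at most $e^{20\eta}$ during the step. So in the new norm, $\bar x$ is within $e^{10\eta}(\eta+5\eta)\le8\eta$ of the new center. Three Newton steps reduce this to $\eta$, and the new iterate is good.

\emph{Cost.} At most $1+T\sqrt B/\eta$ iterations involve no halving. Each of the others contributes at least $\eta/4$ to $\int_0^TG\,dt$. Since $G\le2F+\sqrt W$, Cauchy--Schwarz and Theorem~\ref{thm:energy} give
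\[
\int_0^TG\,dt\le2\sqrt{TB(T+8)}+T\sqrt B=O(T\sqrt B).
\]
There are therefore $O(T\sqrt B/\eta)=O(\sqrt n\,T\log^5m)$ iterations. Finally, $u\le2(4B)^2+1$ and $w_h\ge1/m$ give $G\le m^{O(1)}$, so step 1c halves $O(\log m)$ times.
\end{proof}

\subsection{Solving a Linear Program}\label{sec:solve}

What remains is standard. Appendix~\ref{app:reduction} proves the following reduction to a bounded program with a known interior point.

\begin{lemma}[Modified Program]\label{lem:reduction}
From \eqref{eq:lp} we can construct, in time $O(\nnz(A)+L)$, an integer program $\min\{c'^Tv:A'v\ge b'\}$ in $n+1$ real variables with $2m+2$ constraints and $\nnz(A')=O(\nnz(A))$, an integer interior point, and a number $N=2^{O(L)}$, with the following properties. The data and all feasible points have entries of size at most $2^{O(L)}$. If $v$ is feasible with slacks $s$, and $y\ge0$ satisfies
\begin{equation}\label{eq:cert}
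\min_i\max\{y_i,s_i\}>N^3\zeta,\qquad\text{where}\quad\zeta=y^Ts+2N\|A'^Ty-c'\|_\infty,
\end{equation}
then from $(v,y)$ we can determine in time $O(\nnz(A))$ that \eqref{eq:lp} is infeasible, that it is unbounded, or the active constraints of an optimal solution.
\end{lemma}

\begin{theorem}[Main Theorem; Lee and Sidford]\label{thm:main}
Suppose that, for every positive diagonal $D$ with condition number $2^{O(L)}$ and every $0<\nu\le1/2$, systems in $A^TDA$ can be solved to accuracy $\nu$ in time $O(\mathcal T\log(1/\nu))$ with probability at least $1/2$. Then there is an algorithm that finds the active constraints of an optimal solution of \eqref{eq:lp}, or proves the program infeasible or unbounded. Its answer is always correct. In expectation it takes $\Ot(\sqrt{\rank(A)}\,L)$ iterations of $\Ot(1)$ solves each, and time
\[
\Ot\Bigl(\sqrt{\rank(A)}\,\bigl(\mathcal T+\nnz(A)\bigr)L\Bigr).
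\]
\end{theorem}
\begin{proof}
Pass to the program of Lemma~\ref{lem:reduction}, drop the primes, and call its given interior point $x_0$. Compute $w$ at $x_0$ by Lemma~\ref{lem:init}. For a large constant $C'$ put
\[
\Lambda=C'L,\qquad c_0=A^T(w/s(x_0))-e^{-2\Lambda}c,\qquad c(t)=e^{-t}c_0+e^{t-2\Lambda}c .
\]
This path merges the usual two phases, in which an artificial cost fades and the true cost grows. The point $x_0$ is the center at time $0$, so $(x_0,w)$ is good.

\emph{The path is slow.} For any weights $w\ge1/m$, \eqref{eq:basic} shows that $x+z\in P$ whenever $\|z\|_H\le m^{-1/2}$. Hence $\|c\|_{H^{-1}}$ and $\|c_0\|_{H^{-1}}$ are at most $2^{O(L)}$, independently of $C'$, and so at most $e^\Lambda/2$ for large $C'$. Now
\[
\dot c(t)=-c(t)+2e^{t-2\Lambda}c=c(t)-2e^{-t}c_0 .
\]
Use the first form for $t\le\Lambda$ and the second for $t\ge\Lambda$. With \eqref{eq:center} this gives $\|\dot c\|_{H^{-1}}\le\sqrt W+1\le2\sqrt W$.

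\emph{Following it.} Run \texttt{followPath} with $T=3\Lambda$. At each center, \eqref{eq:center} gives
\[
\sum_iw_i\,s_i(x_0)/s_i=W+c(t)^T(x_0-x)\le2^{O(L)} .
\]
Since $s(x_0)\ge1$, all slacks lie between $2^{-O(L)}$ and $2^{O(L)}$. So the diagonal matrices in our systems have condition number $2^{O(L)}$.

\emph{Termination.} Take $O(L)$ more Newton steps and put $y=e^{-\Lambda}w/s(\bar x)$. If $x$ is the final center, then
\[
A^Ty-c=e^{-\Lambda}A^T\bigl(w/s(\bar x)-w/s(x)\bigr)+e^{-4\Lambda}c_0 .
\]
By Lemma~\ref{lem:newton}, for large $C'$ and enough Newton steps we get $2N\|A^Ty-c\|_\infty\le e^{-\Lambda}$. Then $\zeta\le(W+1)e^{-\Lambda}\le Be^{-\Lambda}$. On the other hand $y_is_i(\bar x)\ge e^{-\Lambda}/m$, so $\max\{y_i,s_i(\bar x)\}\ge e^{-\Lambda/2}/\sqrt m$. Thus \eqref{eq:cert} holds for large $C'$.

Theorem~\ref{thm:follow} bounds the cost. Appendix~\ref{app:solver} shows that each system for the modified matrix takes two calls to the given solver. Appendix~\ref{app:failure} shows that failures of the randomized steps can be detected and repaired within the stated expected time.
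\end{proof}

The two consequences drawn in \cite{LS13} follow in the same way as there.

\begin{corollary}
If $n\times n$ matrices can be multiplied in time $O(n^\omega)$, then \eqref{eq:lp} can be solved in expected time $\Ot(\sqrt n\,(\nnz(A)+n^\omega)L)$. It can also be solved in depth $\Ot(\sqrt n\,L)$ with polynomial work.
\end{corollary}
\begin{proof}
Nelson and Nguyen \cite{NN13} construct a random matrix $\Pi$, with $\Ot(n)$ rows and $\Ot(1)$ nonzeros per column, such that any fixed $Z\in\R^{m\times n}$ satisfies $(\Pi Z)^T\Pi Z\approx_{1/10}Z^TZ$ with probability at least $2/3$. Richardson iteration with this preconditioner gives $\mathcal T=\Ot(\nnz(A)+n^\omega)$. For the second claim, compute $r$ and the Newton steps exactly. Matrix inversion has polylogarithmic depth and polynomial work \cite{Csa76}, and so does the rest of an iteration.
\end{proof}

\begin{thebibliography}{99}
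\bibitem{Ach03} D. Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.} 66, 2003.
\bibitem{BLN20} J. van den Brand, Y. T. Lee, D. Nanongkai, R. Peng, T. Saranurak, A. Sidford, Z. Song and D. Wang. Bipartite matching in nearly-linear time on moderately dense graphs. FOCS 2020. arXiv:2009.01802.
\bibitem{BLSS20} J. van den Brand, Y. T. Lee, A. Sidford and Z. Song. Solving tall dense linear programs in nearly linear time. STOC 2020. arXiv:2002.02304.
\bibitem{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.
\bibitem{CCLY19} M. B. Cohen, B. Cousins, Y. T. Lee and X. Yang. A near-optimal algorithm for approximating the John ellipsoid. COLT 2019. arXiv:1905.11580.
\bibitem{CP15} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. STOC 2015.
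\bibitem{Csa76} L. Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{JRTV96} B. Jansen, C. Roos, T. Terlaky and J.-Ph. Vial. Primal-dual target-following algorithms for linear programming. \emph{Ann. Oper. Res.} 62, 1996.
\bibitem{LS13} Y. T. Lee and A. Sidford. Path finding I: Solving linear programs with $\Ot(\sqrt{\rank})$ linear system solves. arXiv:1312.6677, 2013.
\bibitem{LS19} Y. T. Lee and A. Sidford. Solving linear programs with $\Ot(\sqrt{\rank})$ linear system solves. arXiv:1910.08033, 2019.
\bibitem{MY93} S. Mehrotra and Y. Ye. Finding an interior point in the optimal face of linear programs. \emph{Math. Program.} 62, 1993.
\bibitem{NN13} J. Nelson and H. L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013. arXiv:1211.1002.
\bibitem{NN94} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
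\bibitem{NT02} Yu. Nesterov and M. J. Todd. On the Riemannian geometry defined by self-concordant barriers and interior-point methods. \emph{Found. Comput. Math.} 2, 2002.
\bibitem{Ren88} J. Renegar. A polynomial-time algorithm, based on Newton's method, for linear programming. \emph{Math. Program.} 40, 1988.
\bibitem{SZ26} Z. Song and R. Zhang. A matrix Lee--Sidford barrier and faster semidefinite programming. arXiv:2611.30757, 2026.
\bibitem{SS11} D. A. Spielman and N. Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{Vai96} P. M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Math. Program.} 73, 1996.
\bibitem{VA93} P. M. Vaidya and D. S. Atkinson. A technique for bounding the number of iterations in path following algorithms. In \emph{Complexity in Numerical Optimization}, 1993.
\end{thebibliography}

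\appendix

\section{Reduction to a Bounded Program}\label{app:reduction}

Here we prove Lemma~\ref{lem:reduction}. We use a big-$M$ construction like the one in \cite{LS13}, and we identify the optimal face by thresholding, as in \cite{MY93}.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\Gamma=2^{\lceil L\rceil}$, $R=4\Gamma^2$, $N=(n+1)(2m+2)^2R\Gamma$ and $M=3N^2(1+\|c\|_\infty)$. The modified program, in the variables $v=(x,\alpha)$, is
\[
\min\ c^Tx+M\alpha\qquad\text{subject to}\qquad Ax+\alpha\one\ge b,\quad Ax\le R\one,\quad0\le\alpha\le R .
\]
Its feasible set $P'$ is bounded, $(0,R/2)$ is interior, and all slacks on $P'$ are at most $3R\le N$. Expansion along the last two columns bounds every subdeterminant of $[A'\ b']$ by $N/(n+1)$. By Cramer's rule, $\|v\|_1\le N$ on $P'$, and each vertex is an integer vector divided by a positive integer at most $N$. So a nonzero slack at a vertex is at least $1/N$, and a nonoptimal vertex exceeds the optimal cost by at least $1/N^2$.

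\emph{The optimal face.} Assume \eqref{eq:cert}, and let $\mathcal I=\{i:y_i>N^3\zeta\}$. Every optimal vertex $v^*$, with slacks $s^*$, satisfies
\[
c'^T(v-v^*)+y^Ts^*=y^Ts+(c'-A'^Ty)^T(v-v^*)\le\zeta ,
\]
and both terms on the left are nonnegative. If $i\in\mathcal I$, it follows that $s_i^*<1/N$, so $s_i^*=0$. Conversely, suppose that constraint $i$ is active at every optimal vertex. Write $v$ as a convex combination of vertices. The nonoptimal ones have total coefficient at most $N^2\zeta$, so $s_i\le N^3\zeta$, and \eqref{eq:cert} puts $i$ in $\mathcal I$. Thus $\mathcal I$ is exactly the active set at a relative interior point of the optimal face.

\emph{The answer.} If \eqref{eq:lp} is feasible, it has a vertex. Each such vertex has $\|Ax\|_\infty\le\Gamma^2<R$ by Cramer's rule, so $P'$ has a vertex with $\alpha=0$. By the choice of $M$, this is cheaper than every vertex with $\alpha>0$. Hence \eqref{eq:lp} is feasible if and only if $\mathcal I$ contains the constraint $\alpha\ge0$.

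Assume that it is feasible. If it is also bounded, an optimal vertex $x$ gives an optimal point $(x,0)$ of $P'$, so $\mathcal I$ contains none of the constraints $Ax\le R\one$. Conversely, suppose that $\mathcal I$ contains none of them, and let $(x,0)$ lie in the relative interior of the optimal face. Then $x$ is a local, hence global, minimizer of \eqref{eq:lp}, and $\mathcal I$ lists its active constraints.
\end{proof}

\section{Linear Systems for the Modified Program}\label{app:solver}

\textbf{The extra column.} Write $A'=[\hat A\ \ a]$. The rows of $\hat A$ are those of $A$, their negatives, and two zero rows. So $\hat A^TD\hat A=A^T(D_1+D_2)A$ for diagonal blocks $D_1,D_2$ of $D$, and the given solver applies to this matrix.

Let $p^*$ minimize $\rho(p)=\|a-\hat Ap\|_D^2$, so that $\rho(p)=\rho(p^*)+\|\hat A(p-p^*)\|_D^2$. Suppose we know $p$ with $\rho(p)\le\kappa\rho(p^*)$. Solving for $p^*-p$ to accuracy $\nu/\sqrt\kappa$ gives a new $p$ with $\|\hat A(p-p^*)\|_D^2\le\nu^2\rho(p^*)$. Then, for all $z$,
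\[
|(a-\hat Ap)^TD\hat Az|\le\nu\,\|a-\hat Ap\|_D\,\|\hat Az\|_D .
\]
After the change of variables that replaces the column $a$ by $a-\hat Ap$, the matrix $A'^TDA'$ therefore lies between $1-\nu$ and $1+\nu$ times its block diagonal part. A second call solves the block diagonal system to accuracy $\nu$, and hence the full system to accuracy $O(\nu)$.

The number $\rho(p)$ is a value of the quadratic form $A'^TDA'$. Consecutive forms in our algorithm are within a factor of $2$ of each other, by the proofs of Lemma~\ref{lem:init} and Theorem~\ref{thm:follow}. So the $p$ from the previous system serves with $\kappa=8$. For the first system, $p=0$ serves with $\kappa=2^{O(L)}$, because the row of $\alpha\ge0$ gives $\rho(p^*)\ge\min_iD_{ii}$. This costs $\Ot(\mathcal TL)$ once.

\medskip\noindent
\textbf{The form of the solver.} The solver in \cite{LS13} is phrased for least squares, that is, for right-hand sides $A^Tv$ with $v$ known. It is applied there after writing $c=A^Td$. Each of our right-hand sides is a known $A^Tv$ plus a multiple of $c$, so that form of the solver serves here in the same way.

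\medskip\noindent
\textbf{Deficient rank.} No change of basis is needed if $A$ lacks full column rank but $c$ lies in its row space. All right-hand sides then lie in the row space, and a solution $z$ affects the slacks and weights only through $Az$. So the run on $A$ simulates the run on a column basis of $A$, which need not be found. The residual in \eqref{eq:cert} changes by a factor between $1$ and $2^{O(L)}$. In the definition of $B$ we may replace $n$ by any upper bound on the rank within a constant factor, and $2\sum_iw_i\hat r_i$ from Lemma~\ref{lem:init} is one.

\section{Failure Probabilities}\label{app:failure}

To make a solve of $Hz=y$ succeed with high probability, repeat it $O(\log m)$ times and keep the output with the least value of $z^THz-2y^Tz$. This value is the squared error up to an additive constant. Below, we abandon any attempt that leaves the interior of $P$ or exceeds the time bound of a successful attempt.

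If $L\le m^3$, a run makes $m^{O(1)}$ randomized calls, so it succeeds with probability at least $1/2$. We test \eqref{eq:cert} at the end and start again if it fails.

If $L>m^3$, the same approach would cost extra factors of $\log L$. We avoid them with checkpoints, an idea also used in \cite{LS13}. Cut $[0,3\Lambda]$ into blocks of length between $m^3$ and $2m^3$, counting the initialization as part of the first. On each block run \texttt{followPath} and two more Newton steps. This succeeds with probability at least $1/2$. Then, with $\bar H=H(\bar x,w)$, test whether
\[
\Psi(\bar x,w)\le3B\qquad\text{and}\qquad\lambda:=\|c(t)-A^T(w/s(\bar x))\|_{\bar H^{-1}}\le\eta/2 ,
\]
and repeat the block if not. Gaussian elimination performs the test, and recomputes the vector $p$ of Appendix~\ref{app:solver}, in $O(m^3)$ operations. This is within the budget of the block.

A successful block passes the test. Its final center has $\Psi\le2B$ by Theorem~\ref{thm:energy}, and $\bar x$ is within $\eta/4$ of that center. Lemma~\ref{lem:newton} and the gradient formula in its proof then give both inequalities.

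A pair that passes the test is good. The bound $w\ge1/m$ always holds. By \eqref{eq:rsmall}, Lemma~\ref{lem:newton} applies at $\bar x$, so the Hessian is at least $0.9\bar H$ on the $\bar H$-ball of radius $0.6\eta$ about $\bar x$. On the boundary of this ball, the outward radial derivative of the penalized objective is at least $0.54\eta-\lambda>0$. The center $x$ therefore lies inside the ball, and Lemma~\ref{lem:newton} gives $\|\bar x-x\|_{H(x,w)}\le\eta$ and $\Psi(x,w)\le3Be^{3q\eta}\le4B$.

Finally, replace the last $O(L)$ Newton steps by $O(\log L)$ exact ones, which converge quadratically by Lemma~\ref{lem:newton}. They cost $O(m^3\log L)=O(L\log m)$ operations.

\end{document}
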